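# Composition and Halving for Shorter Cut-Free Proofs of the Pigeonhole Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deep inference system $\mathsf{KS}$ proves classical tautologies without cut and without cocontraction, the rule that duplicates a formula. The size of its proofs of the unrestricted pigeonhole principle is a long-standing test question. For $n+1$ pigeons and $n$ holes, the best known bound is $n^{O(\log^2 n)}$, which Das obtained by counting with threshold formulae. In this paper, we lower the bound to $n^{O(\log n)}$. Our proofs do not count. They enlarge the set of pigeons by composing a relation with itself, and then repeatedly halve the set of holes. We apply the construction to a balanced form of the principle and to the clique–colouring tautologies. Whether $\mathsf{KS}$ has polynomial-size proofs of the principle remains open.

## Introduction

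Proof search favours deductive systems without cut, but such systems often have only very long proofs of simple statements. The standard example is the pigeonhole principle, which says that $n+1$ pigeons cannot be placed in $n$ holes without a collision. It has polynomial-size Frege proofs [4], whereas its resolution proofs have exponential size [12].

Deep inference allows rules to be applied inside formulae, and this makes cut-free proofs much shorter. Its basic cut-free system for classical logic is $\mathsf{KS}$ [2]. Whether $\mathsf{KS}$ has polynomial-size proofs of the pigeonhole principle was asked in the first studies of its complexity, and a negative answer was expected [3, 13].

Several answers are known for easier versions of this question. The functional and onto variants of the principle have polynomial-size proofs when cocontraction is added to $\mathsf{KS}$ [14], and also in $\mathsf{KS}$ itself [8]. The unrestricted principle has proofs of size $n^{O(\log n)}$ in the monotone sequent calculus [1], and these were later made polynomial [6]. The monotone sequent calculus, however, can duplicate formulae freely.

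To see why duplication matters, consider the distributive law, read from top to bottom:

$$
\dfrac{\dfrac{a\wedge[b\vee c]}{a\wedge a\wedge[b\vee c]}}{(a\wedge b)\vee(a\wedge c)}\;.
$$

The second step consists of two switches and is available in $\mathsf{KS}$. The first step is a cocontraction, and it is not available. We can avoid it by starting with two copies of $a$. When such steps follow one another, the numbers of copies multiply, so a short derivation with cocontraction may turn into an exponentially long one without it.

Das [7] controlled this growth for proofs that count the pigeons with monotone threshold formulae. He obtained $\mathsf{KS}$ proofs of the unrestricted principle of size $n^{O(\log^2 n)}$. In his construction, an atom passes through $O(\log^2 n)$ layers of duplication, each of which contributes a polynomial factor. To our knowledge, this bound has not been improved.

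We show that $O(\log n)$ layers suffice, and thereby prove the following.

> *The unrestricted pigeonhole principle for $n+1$ pigeons and $n$ holes has $\mathsf{KS}$ proofs of size $n^{O(\log n)}$.*

This removes a factor of $\log n$ from the exponent. It falls short of deciding whether polynomial-size proofs exist, and we prove no lower bound.

Our method replaces counting with two operations on relations. The first turns an injection from $n+d$ pigeons to $n$ holes into an injection from $n+2d$ pigeons to the same holes. After logarithmically many steps there are $n^2$ pigeons. The second uses these pigeons to halve a set of holes until only one is left.

Both operations have a history. Amplification by composition and the halving argument come from the work of Paris, Wilkie and Woods [16] on the weak pigeonhole principle. We use halving in the block form of Maciel, Pitassi and Woods [15]. Buss [5] used paths in the pigeon graph to give quasipolynomial Frege proofs of the exact principle. Our accounting of copies reformulates normalisation by atomic flows [10, 8], and Das [9] relates such normalisation to induction of logarithmic length. Our contribution is to combine the two operations into one negation-free derivation for the exact principle, in which each step costs only polynomially many copies.

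In the following, we first recall $\mathsf{KS}$. We then assign weights to derivations with cocontraction, and show that the weight bounds the cost of removing this rule. Finally, we construct derivations of small weight for the pigeonhole principle. Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.

## 1. Classical Proofs with Deep Inference

We use the usual presentation of $\mathsf{KS}$ [2, 3, 8].

**Definition 1.1.** A *literal* is a variable or its negation. *Formulae* are built from literals and the units $\top,\bot$ with $\wedge$ and $\vee$. The negation $\overline A$ of a formula is defined by the De Morgan laws. The *size* $|A|$ is the number of occurrences of literals and units in $A$. The relation $=$ is the least congruence containing associativity and commutativity of both connectives and the equations

$$
A\vee\bot=A,\qquad A\wedge\top=A,\qquad \top\vee\top=\top,\qquad \bot\wedge\bot=\bot .
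$$

**Definition 1.2.** The system $\mathsf{KS}$ consists of the following rules, where $a$ is a literal, together with the rule that replaces a formula by an equal one:

$$
\mathsf{ai}{\downarrow}\,\frac{\top}{a\vee\bar a}\qquad
\mathsf{aw}{\downarrow}\,\frac{\bot}{a}\qquad
\mathsf{ac}{\downarrow}\,\frac{a\vee a}{a}\qquad
\mathsf{s}\,\frac{A\wedge[B\vee C]}{(A\wedge B)\vee C}\qquad
\mathsf{m}\,\frac{(A\wedge B)\vee(C\wedge D)}{[A\vee C]\wedge[B\vee D]} .
$$

They are called *identity*, *weakening*, *contraction*, *switch* and *medial*. A *derivation* is a sequence of formulae, its *lines*, in which each line after the first results from applying one rule to a subformula of the previous line. Its *size* is the sum of the sizes of its lines. A *proof* of $A$ is a derivation from $\top$ to $A$.

As auxiliary rules, we use the generic forms of the first three rules, together with *coweakening* and *$k$-fold cocontraction*:

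$$
\mathsf{i}{\downarrow}\,\frac{\top}{A\vee\overline A}\qquad
\mathsf{w}{\downarrow}\,\frac{\bot}{A}\qquad
\mathsf{c}{\downarrow}\,\frac{A\vee A}{A}\qquad
\mathsf{w}{\uparrow}\,\frac{A}{\top}\qquad
\mathsf{c}_k{\uparrow}\,\frac{A}{A\wedge\dots\wedge A}\ \ (k\text{ copies}).
$$

The restriction of $\mathsf{w}{\uparrow}$ to literals is denoted by $\mathsf{aw}{\uparrow}$. The next statement is the only result that we take from the literature without proof.

**Proposition 1.3** ([2, 3]; see also [8, Section 2]). *Every instance of $\mathsf{i}{\downarrow}$, $\mathsf{w}{\downarrow}$ or $\mathsf{c}{\downarrow}$ can be replaced by a derivation in $\mathsf{KS}$, and every instance of $\mathsf{w}{\uparrow}$ by a derivation in $\mathsf{KS}\cup\{\mathsf{aw}{\uparrow}\}$. The size of this derivation is polynomial in the size of the instance.*

It is also known that coweakening is easy to remove from proofs [10, 8]. We include the argument.

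**Lemma 1.4.** *A proof of size $s$ in $\mathsf{KS}\cup\{\mathsf{aw}{\uparrow}\}$ can be transformed into a $\mathsf{KS}$ proof of the same formula of size $O(s)$.*

*Proof.* Every literal occurrence outside the last line is either removed by $\mathsf{aw}{\uparrow}$ in the next step or has a successor in the next line. The two occurrences merged by $\mathsf{ac}{\downarrow}$ have the same successor. For an equality step, we fix a chain of equations and follow the occurrences along it. This is possible because no equation copies or deletes a literal.

Going upwards, we mark an occurrence if it is removed by $\mathsf{aw}{\uparrow}$ or its successor is marked. We then replace all marked occurrences with $\top$. The first and the last line do not change, and switches, medials and equalities remain instances of the same rules. The other affected steps are repaired as follows.

- A coweakening becomes trivial, and a contraction becomes $\top\vee\top=\top$.
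- A weakening becomes a step from $\bot$ to $\top$. We derive it by $\bot=\bot\wedge[\bot\vee\top]$, a switch, and $(\bot\wedge\bot)\vee\top=\top$.
- An identity with one marked literal is replaced by $\top=\top\vee\bot$ and a weakening. With two marked literals, it becomes $\top=\top\vee\top$.

Each repair takes a bounded number of steps. ∎

We state the pigeonhole principle for matrices of formulae, since we will apply it to relations that are defined from the original one.

**Definition 1.5.** Let $X$ and $Y$ be nonempty finite sets, and let $R=(R_{xy})$ be an $X\times Y$ matrix of formulae. We put

$$
\mathrm{Tot}(R)\;\equiv\;\bigwedge_{x\in X}\ \bigvee_{y\in Y}R_{xy},
\qquad\qquad
\mathrm{Col}(R)\;\equiv\;\bigvee_{y\in Y}\ \bigvee_{\{x,x'\}\subseteq X,\ x\ne x'}(R_{xy}\wedge R_{x'y}),
$$

where an empty disjunction is $\bot$. A *generic matrix* is one whose entries are distinct variables. For $m>n$ and a generic $[m]\times[n]$ matrix $p$, the *pigeonhole principle* is the tautology

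$$
\mathsf{PHP}^m_n\;\equiv\;\overline{\mathrm{Tot}(p)}\vee\mathrm{Col}(p).
$$

**Remark 1.6.** The formula $\mathrm{Tot}(R)$ says that every pigeon has a hole, and $\mathrm{Col}(R)$ says that some hole has two pigeons. A pigeon may have several holes, and a hole may be empty. Thus $\mathsf{PHP}^m_n$ is the unrestricted principle.

## 2. Weight and Cocontraction

### 2.1. Controlling Duplication

Duplications in different parts of a formula do not affect each other, whereas successive duplications multiply. To record this difference, we compose derivations both by connectives and in sequence, as in open deduction [11].

**Definition 2.1.** A *weighted derivation* $\Phi:A\Rightarrow B$, its *size* $\sigma(\Phi)$ and its *weight* $\omega(\Phi)$ are defined inductively.

1. An instance of $=$, $\mathsf s$, $\mathsf m$, $\mathsf{w}{\downarrow}$, $\mathsf{w}{\uparrow}$, $\mathsf{c}{\downarrow}$ or $\mathsf{c}_k{\uparrow}$ with premise $A$ and conclusion $B$ is a weighted derivation of size $|A|+|B|$. Its weight is $k$ for $\mathsf{c}_k{\uparrow}$, and $1$ for the other rules.
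2. From $\Phi_1:A_1\Rightarrow B_1$ and $\Phi_2:A_2\Rightarrow B_2$ we form the *horizontal composition* $A_1\star A_2\Rightarrow B_1\star B_2$, where $\star\in\{\wedge,\vee\}$. The sizes are added, and the weight is the maximum of the two weights.
3. From $\Phi_1:A\Rightarrow C$ and $\Phi_2:C\Rightarrow B$ we form the *vertical composition* $A\Rightarrow B$. The sizes are added, and the weights are multiplied.

We call $\Phi$ *$K$-bounded* if both its size and its weight are at most $K$.

**Remark 2.2.** The premise and the conclusion of $\Phi$ have size at most $\sigma(\Phi)$. By composing horizontally with trivial equalities, we can apply $\Phi$ inside any context without changing its weight. All the rules above are closed under substitution. Hence, substituting formulae of size at most $M$ for variables preserves the weight and multiplies the size by at most $M$.

The following lemma collects the steps that we use.

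**Lemma 2.3.** *The following weighted derivations exist. In each case, the size is polynomial in the total size of the given formulae and derivations.*

1. *(Projection and injection.) A conjunction derives each of its subconjunctions, and a disjunction is derived from each of its subdisjunctions, with weight $1$. Moreover, $\bot\wedge A\Rightarrow B$ with weight $1$.*
2. *(Cases.) If $A_i\Rightarrow B$ with weight at most $w$ for every $i\in[k]$, then $\bigvee_iA_i\Rightarrow B$ with weight at most $w$.*
3. *(Pairing.) If $A\Rightarrow B_i$ with weight at most $w$ for every $i\in[k]$, then $A\Rightarrow\bigwedge_iB_i$ with weight at most $kw$.*
4. *(Distribution.) For $i,j$ ranging over $[k]$, we have $A\wedge\bigvee_iB_i\Rightarrow\bigvee_i(A\wedge B_i)$ with weight $k$, and $\big[\bigvee_iA_i\big]\wedge\big[\bigvee_jB_j\big]\Rightarrow\bigvee_{i,j}(A_i\wedge B_j)$ with weight $k^2$.*
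5. *(Extraction.) $\bigwedge_i[A_i\vee B_i]\Rightarrow\big(\bigwedge_iA_i\big)\vee\bigvee_iB_i$ with weight $1$.*

*Proof.* For (1), use $\mathsf{w}{\uparrow}$, $\mathsf{w}{\downarrow}$ and the unit equations. For (2), compose the given derivations by disjunction and contract the copies of $B$. For (3), apply $\mathsf{c}_k{\uparrow}$ and compose the given derivations by conjunction.

For the first part of (4), make $k$ copies of $A$ and attach one copy to each $B_i$ by a switch. The second part follows by applying the first part twice.

For (5), two switches give

$$
[A\vee B]\wedge[A'\vee B']\;\Rightarrow\;([A\vee B]\wedge A')\vee B'\;\Rightarrow\;(A\wedge A')\vee B\vee B',
$$

and we iterate this step. ∎

### 2.2. Removing the Cocontractions

We now show that the weight bounds the number of copies of each literal that are needed at the start of a derivation.

**Definition 2.4.** For $r\ge1$, the formula $A^{(r)}$ is obtained from $A$ by replacing each literal occurrence $a$ with the conjunction of $r$ copies of $a$. Units are left unchanged.

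**Example 2.5.** The distributive law in the Introduction has weight $2$. Without cocontraction, its conclusion can be derived from $(a\wedge[b\vee c])^{(2)}$, that is, from $a\wedge a\wedge[(b\wedge b)\vee(c\wedge c)]$. We discard one copy each of $b$ and $c$, and then apply two switches.

**Lemma 2.6.** *Let $\Phi:A\Rightarrow B$ have size $\sigma$ and weight $\omega$, and let $t,r\ge1$ be integers with $t\ge\omega r$. Then there is a derivation from $A^{(t)}$ to $B^{(r)}$ that uses only $=$, $\mathsf s$, $\mathsf m$, $\mathsf{w}{\downarrow}$, $\mathsf{w}{\uparrow}$ and $\mathsf{c}{\downarrow}$. It has at most $7t\sigma$ steps, and each of its lines has size at most $t\sigma$.*

*Proof.* We proceed by induction on $\Phi$.

Suppose that $\Phi$ is a rule instance. We first pass from $A^{(t)}$ to $A^{(\omega r)}$ by coweakening the surplus copies. This takes at most $3|A|$ steps, including equalities. If the rule is not a cocontraction, then $\omega=1$, and the step from $A^{(r)}$ to $B^{(r)}$ is an instance of the same rule.

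If the rule is $\mathsf{c}_k{\uparrow}$, we derive the conjunction of $k$ copies of $A^{(r)}$ from $A^{(kr)}$, by induction on $A$.

- If $A$ is a literal or a unit, this is an equality.
- If $A$ is $C\wedge D$, we treat $C$ and $D$, and reorder the conjuncts.
- If $A$ is $C\vee D$, we treat $C$ and $D$, and apply $k-1$ medials to pass from $\big(\bigwedge_{i=1}^kC^{(r)}\big)\vee\big(\bigwedge_{i=1}^kD^{(r)}\big)$ to $\bigwedge_{i=1}^k[C^{(r)}\vee D^{(r)}]$.

This takes at most $4k|A|$ steps. Throughout, each occurrence in $A$ is represented by at most $t$ occurrences. Both bounds therefore hold for rule instances.

Suppose that $\Phi$ is a horizontal composition of $\Phi_1$ and $\Phi_2$. The induction hypothesis applies to both with the same $t$ and $r$. We run the two resulting derivations one after the other on their respective subformulae. The numbers of steps add up, and each line has size at most $t\sigma(\Phi_1)+t\sigma(\Phi_2)$.

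Finally, suppose that $\Phi$ is the vertical composition of $\Phi_1:A\Rightarrow C$ and $\Phi_2:C\Rightarrow B$. Put $q=\omega(\Phi_2)\,r$, so that $t\ge\omega(\Phi_1)\,q\ge q$. The induction hypothesis gives derivations from $A^{(t)}$ to $C^{(q)}$ and from $C^{(q)}$ to $B^{(r)}$. Their concatenation satisfies both bounds. ∎

**Theorem 2.7.** *If there is a $K$-bounded derivation $A\Rightarrow B$, where $K\geq 2$, then $\overline A\vee B$ has a $\mathsf{KS}$ proof of size $K^{O(1)}$.*

*Proof.* Let $\omega\le K$ be the weight of the derivation. By $\mathsf{i}{\downarrow}$ we obtain $\overline{A^{(\omega)}}\vee A^{(\omega)}$. The left disjunct is $\overline A$ with each literal replaced by a disjunction of $\omega$ copies, so contractions reduce it to $\overline A$. To the right disjunct we apply Lemma 2.6 with $t=\omega$ and $r=1$, and obtain $B$.

The resulting proof has $O(K^2)$ lines, each of size $O(K^2)$. Proposition 1.3 turns it into a proof in $\mathsf{KS}\cup\{\mathsf{aw}{\uparrow}\}$ of size $K^{O(1)}$, and Lemma 1.4 removes the coweakenings. ∎

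## 3. Composition and Halving in the Pigeonhole Principle

By Theorem 2.7, it suffices to find an $n^{O(\log n)}$-bounded derivation $\mathrm{Tot}(p)\Rightarrow\mathrm{Col}(p)$. We build it by recursions of logarithmic depth, in which each level multiplies the bound by a polynomial.

### 3.1. Two Operations on Relations

**Definition 3.1.** The *product* of an $X\times Y$ matrix $R$ and a $Y\times Z$ matrix $S$ is the $X\times Z$ matrix with entries

$$
(RS)_{xz}\;\equiv\;\bigvee_{y\in Y}(R_{xy}\wedge S_{yz}).
$$

The next lemma expresses that the composition of two total injective relations is total and injective.

**Lemma 3.2 (Composition).** *Let $R$ and $S$ be as above, with variables or units as entries. Let $N\ge2$ bound $|X|$, $|Y|$ and $|Z|$. There are $N^{O(1)}$-bounded derivations*

1. $\mathrm{Tot}(R)\wedge\mathrm{Tot}(S)\Rightarrow\mathrm{Tot}(RS)$;
2. $\mathrm{Col}(RS)\Rightarrow\mathrm{Col}(R)\vee\mathrm{Col}(S)$.

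*Proof.* For (1), fix $x\in X$. Alternating projection and distribution, we have

$$
\begin{aligned}
\mathrm{Tot}(R)\wedge\mathrm{Tot}(S)
&\Rightarrow\Big[\bigvee_yR_{xy}\Big]\wedge\mathrm{Tot}(S)
\;\Rightarrow\;\bigvee_y\big(R_{xy}\wedge\mathrm{Tot}(S)\big)\\
&\Rightarrow\bigvee_y\Big(R_{xy}\wedge\bigvee_zS_{yz}\Big)
\;\Rightarrow\;\bigvee_y\bigvee_z(R_{xy}\wedge S_{yz})
\;=\;\bigvee_z(RS)_{xz}.
\end{aligned}
$$

This derivation has weight $|Y||Z|$. Pairing over all $x\in X$ gives (1), with weight at most $N^3$.

For (2), consider a disjunct $(RS)_{xz}\wedge(RS)_{x'z}$ of $\mathrm{Col}(RS)$, where $x\ne x'$. By distribution, with weight $|Y|^2$, it derives

$$
\bigvee_{y,y'}\big(R_{xy}\wedge S_{yz}\wedge R_{x'y'}\wedge S_{y'z}\big).
$$

If $y=y'$, the conjunction projects to $R_{xy}\wedge R_{x'y}$, which is a disjunct of $\mathrm{Col}(R)$. If $y\ne y'$, it projects to $S_{yz}\wedge S_{y'z}$, which is a disjunct of $\mathrm{Col}(S)$. Injection and cases give (2), with weight at most $N^2$.

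Both constructions nest a bounded number of applications of Lemma 2.3 to formulae and index sets of size $N^{O(1)}$. Their sizes are therefore $N^{O(1)}$. ∎

For the second operation, we arrange $n^2$ pigeons in $n$ blocks of $n$ pigeons and divide the holes into two parts. Either some block lies entirely in the first part, or every block has a pigeon in the second part. In both cases, we obtain $n$ pigeons for one part alone.

**Definition 3.3.** Let $M$ be an $[n]^2\times J$ matrix, and let $J$ be the disjoint union of nonempty sets $J_0$ and $J_1$. The *halves* of $M$ are the $[n]\times J_0$ matrix $M^0$ and the $[n]\times J_1$ matrix $M^1$ given by

$$
M^0_{uj}\equiv\bigvee_{b\in[n]}M_{(b,u),j}\quad(j\in J_0),
\qquad\qquad
M^1_{bj}\equiv\bigvee_{u\in[n]}M_{(b,u),j}\quad(j\in J_1).
$$

**Remark 3.4.** Neither half selects a particular block or a particular pigeon in a block. Selecting the first suitable one would require negation. No selection is needed, because a pigeon of the new matrices may have several holes.

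**Lemma 3.5 (Halving).** *Let $M$ be generic, with $n\ge2$ and $|J|\le n$. There are $n^{O(1)}$-bounded derivations*

1. $\mathrm{Tot}(M)\Rightarrow\mathrm{Tot}(M^0)\vee\mathrm{Tot}(M^1)$;
2. $\mathrm{Col}(M^i)\Rightarrow\mathrm{Col}(M)$, *for $i=0,1$.*

*Proof.* For (1), put $C_{bu}\equiv\bigvee_{j\in J_0}M_{(b,u),j}$ and $D_{bu}\equiv\bigvee_{j\in J_1}M_{(b,u),j}$. Applying extraction first inside each block and then over the blocks, we obtain

$$
\mathrm{Tot}(M)=\bigwedge_b\bigwedge_u[C_{bu}\vee D_{bu}]
\;\Rightarrow\;\bigwedge_b\Big[\Big(\bigwedge_uC_{bu}\Big)\vee\bigvee_uD_{bu}\Big]
\;\Rightarrow\;\Big(\bigwedge_b\bigvee_uD_{bu}\Big)\vee\bigvee_b\bigwedge_uC_{bu}.
$$

The first disjunct equals $\mathrm{Tot}(M^1)$. For each $b$, injection in every conjunct gives

$$
\bigwedge_uC_{bu}\;\Rightarrow\;\bigwedge_u\bigvee_{b'}C_{b'u}\;=\;\mathrm{Tot}(M^0).
$$

Reasoning by cases on $b$ proves (1), with weight $1$.

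For (2), a disjunct $M^0_{uj}\wedge M^0_{u'j}$ with $u\ne u'$ distributes, with weight $n^2$, into

$$
\bigvee_{b,b'}\big(M_{(b,u),j}\wedge M_{(b',u'),j}\big).
$$

Since $(b,u)\ne(b',u')$, each conjunction is a disjunct of $\mathrm{Col}(M)$. We conclude by injection and cases. The argument for $M^1$ is the same with the two coordinates exchanged. The sizes are polynomial, as in Lemma 3.2. ∎

### 3.2. Reducing the Holes

We first treat $n^2$ pigeons. The recursion maintains an auxiliary relation from $n$ pigeons into a shrinking set of holes.

**Proposition 3.6.** *For $n\ge2$ and a generic $[n]^2\times[n]$ matrix $f$, there is an $n^{O(\log n)}$-bounded derivation $\mathrm{Tot}(f)\Rightarrow\mathrm{Col}(f)$.*

*Proof.* We prove the following by induction on $h\ge0$, for a sufficiently large absolute constant $c$. For every set $J$ with $1\le|J|\le\min(2^h,n)$ and every generic $[n]\times J$ matrix $g$ with fresh variables, there is an $n^{c(h+1)}$-bounded derivation

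$$
\mathrm{Tot}(f)\wedge\mathrm{Tot}(g)\;\Rightarrow\;\mathrm{Col}(f)\vee\mathrm{Col}(g).\tag{$*$}
$$

If $J=\{j\}$, we project the premise to $g_{1j}\wedge g_{2j}$, which is a disjunct of $\mathrm{Col}(g)$. This also covers $h=0$.

Otherwise, divide $J$ into nonempty sets $J_0$ and $J_1$ of size at most $2^{h-1}$. Let $M=fg$, and let $M^0$ and $M^1$ be its halves. Their entries have size $2n^2$. We construct the following derivation:

$$
\begin{array}{rll}
&\mathrm{Tot}(f)\wedge\mathrm{Tot}(g)\\[2pt]
\Rightarrow&\mathrm{Tot}(f)\wedge\mathrm{Tot}(f)\wedge\mathrm{Tot}(g)&\text{by }\mathsf{c}_2{\uparrow}\\[2pt]
\Rightarrow&\mathrm{Tot}(f)\wedge\mathrm{Tot}(M)&\text{by Lemma 3.2(1)}\\[2pt]
\Rightarrow&\mathrm{Tot}(f)\wedge[\mathrm{Tot}(M^0)\vee\mathrm{Tot}(M^1)]&\text{by Lemma 3.5(1)}\\[2pt]
\Rightarrow&(\mathrm{Tot}(f)\wedge\mathrm{Tot}(M^0))\vee(\mathrm{Tot}(f)\wedge\mathrm{Tot}(M^1))&\text{by distribution}\\[2pt]
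\Rightarrow&[\mathrm{Col}(f)\vee\mathrm{Col}(M^0)]\vee[\mathrm{Col}(f)\vee\mathrm{Col}(M^1)]&\text{by induction}\\[2pt]
\Rightarrow&\mathrm{Col}(f)\vee\mathrm{Col}(M)&\text{by Lemma 3.5(2) and }\mathsf{c}{\downarrow}\\[2pt]
\Rightarrow&\mathrm{Col}(f)\vee\mathrm{Col}(g)&\text{by Lemma 3.2(2) and }\mathsf{c}{\downarrow}.
\end{array}
$$

In the induction step, we take the derivations $(*)$ for $J_0$ and $J_1$ and substitute $M^0$ and $M^1$ for their auxiliary matrices. The two instances are composed horizontally. By Remark 2.2, this step has weight at most $n^{ch}$ and size at most $4n^2\cdot n^{ch}$.

Every other step is $n^{O(1)}$-bounded, with an exponent that depends on neither $h$ nor $c$. Since $n\ge2$, the whole derivation is $n^{c(h+1)}$-bounded when $c$ is large enough. This proves $(*)$.

Now take $J=[n]$ and $h=\lceil\log n\rceil$. Substitute for $g$ the matrix $I$ with $\top$ on the diagonal and $\bot$ elsewhere. Then $\mathrm{Tot}(I)=\top$, and every disjunct of $\mathrm{Col}(I)$ has a conjunct $\bot$. By Lemma 2.3(1) and (2), the derivation $(*)$ yields $\mathrm{Tot}(f)\Rightarrow\mathrm{Col}(f)$ within the stated bound. ∎

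### 3.3. Doubling the Surplus of Pigeons

It remains to pass from $n+1$ to $n^2$ pigeons. Given an injection from $[n+d]$ to $[n]$, we add $d$ new pigeons and give each its own new hole. The enlarged relation maps $[n+2d]$ to $[n+d]$, so we can follow it with the original injection.

**Proposition 3.7.** *Let $n\ge2$ and $1\le d\le n^2$. Suppose that there is a $K$-bounded derivation $\mathrm{Tot}(q)\Rightarrow\mathrm{Col}(q)$ for a generic $[n+2d]\times[n]$ matrix $q$. Then there is an $n^{O(1)}K$-bounded derivation $\mathrm{Tot}(p)\Rightarrow\mathrm{Col}(p)$ for a generic $[n+d]\times[n]$ matrix $p$. The exponent is an absolute constant.*

*Proof.* Define the $[n+2d]\times[n+d]$ matrix $p^+$ by

$$
p^+_{ij}\equiv
\begin{cases}
p_{ij}&\text{if }i\le n+d\text{ and }j\le n,\\
\top&\text{if }j>n\text{ and }i=j+d,\\
\bot&\text{otherwise.}
\end{cases}
$$

Each old row has only been extended by entries $\bot$. Each new row consists of one $\top$ and otherwise $\bot$. Hence $\mathrm{Tot}(p^+)=\mathrm{Tot}(p)$.

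Every disjunct of $\mathrm{Col}(p^+)$ is a disjunct of $\mathrm{Col}(p)$ or has a conjunct $\bot$. Hence $\mathrm{Col}(p^+)\Rightarrow\mathrm{Col}(p)$ with weight $1$ and polynomial size.

Let $Q=p^+p$. This is an $[n+2d]\times[n]$ matrix with entries of size $2(n+d)\le4n^2$. We construct

$$
\begin{array}{rll}
\mathrm{Tot}(p)&\Rightarrow\ \mathrm{Tot}(p)\wedge\mathrm{Tot}(p)\ =\ \mathrm{Tot}(p^+)\wedge\mathrm{Tot}(p)&\text{by }\mathsf{c}_2{\uparrow}\\[2pt]
&\Rightarrow\ \mathrm{Tot}(Q)&\text{by Lemma 3.2(1)}\\[2pt]
&\Rightarrow\ \mathrm{Col}(Q)&\text{by the hypothesis, with }Q\text{ for }q\\[2pt]
&\Rightarrow\ \mathrm{Col}(p^+)\vee\mathrm{Col}(p)&\text{by Lemma 3.2(2)}\\[2pt]
&\Rightarrow\ \mathrm{Col}(p)&\text{by the above and }\mathsf{c}{\downarrow}.
\end{array}
$$

The step that uses the hypothesis has weight at most $K$ and size at most $4n^2K$. All index sets have at most $3n^2$ elements, so the other steps are $n^{O(1)}$-bounded. ∎

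We can now prove the main result.

**Theorem 3.8.** *For $n\ge2$ and a generic $[n+1]\times[n]$ matrix $p$, there is an $n^{O(\log n)}$-bounded derivation $\mathrm{Tot}(p)\Rightarrow\mathrm{Col}(p)$. Consequently, $\mathsf{PHP}^{n+1}_n$ has $\mathsf{KS}$ proofs of size $n^{O(\log n)}$.*

*Proof.* Let $D$ be the least power of two with $n+D\ge n^2$, so that $D<2n^2$. For a generic $[n+D]\times[n]$ matrix, we project the totality formula to its first $n^2$ rows, apply Proposition 3.6, and inject the result into the full collision formula. This gives an $n^{O(\log n)}$-bounded derivation for $n+D$ pigeons.

We then apply Proposition 3.7 with $d=D/2,\,D/4,\,\dots,\,1$. There are at most $2\log n+1$ applications, and each multiplies the bound by $n^{O(1)}$. The result is an $n^{O(\log n)}$-bounded derivation for $n+1$ pigeons. The second statement follows from Theorem 2.7. ∎

### 3.4. Related Tautologies

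Weighted derivations are closed under substitution, so the bound carries over to other formulations of the principle.

**Corollary 3.9.** *Let $m>n\ge2$, and let $R$ be an $[m]\times[n]$ matrix of formulae of size at most $M$. Then $\overline{\mathrm{Tot}(R)}\vee\mathrm{Col}(R)$ has a $\mathsf{KS}$ proof of size $n^{O(\log n)}(mM)^{O(1)}$.*

*Proof.* Project to the first $n+1$ rows, substitute these rows into the derivation of Theorem 3.8, and inject into $\mathrm{Col}(R)$. Then apply Theorem 2.7. ∎

Straßburger [17] studied a balanced form of the principle, in which every variable occurs once positively and once negatively. Up to the naming of literals, it is the implication

$$
\bigwedge_{i\in[n+1]}\ \bigvee_{j\in[n]}\ \bigwedge_{k\in[n+1],\,k\ne i}q_{ijk}
\quad\longrightarrow\quad
\bigvee_{j\in[n]}\ \bigvee_{i<k}(q_{ijk}\wedge q_{kji}).
$$

**Corollary 3.10.** *The balanced pigeonhole tautologies have $\mathsf{KS}$ proofs of size $n^{O(\log n)}$.*

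*Proof.* Substitute $R_{ij}\equiv\bigwedge_{k\ne i}q_{ijk}$ into the derivation of Theorem 3.8. Project each disjunct $R_{ij}\wedge R_{kj}$ of its conclusion to $q_{ijk}\wedge q_{kji}$, and apply Theorem 2.7. ∎

The clique–colouring tautology says that a graph on $N$ vertices cannot both contain a $k$-clique and be $(k-1)$-colourable. Let $q$ and $r$ be generic $[k]\times[N]$ and $[N]\times[k-1]$ matrices, and let $e_{uv}\equiv e_{vu}$ be the edge variables. The tautology is

$$
\overline{\mathrm{Tot}(q)}\vee\overline{\mathrm{Tot}(r)}\vee\mathrm{Col}(q)\vee
\bigvee_{l\ne l',\,u\ne v}(q_{lu}\wedge q_{l'v}\wedge\bar e_{uv})\vee
\bigvee_{c,\,u\ne v}(r_{uc}\wedge r_{vc}\wedge e_{uv}).
$$

**Corollary 3.11.** *For $3\le k\le N$, this tautology has a $\mathsf{KS}$ proof of size $k^{O(\log k)}N^{O(1)}$. In particular, the size is polynomial in $N$ for $k\le2^{\sqrt{\log N}}$.*

*Proof.* Lemma 3.2(1) and Theorem 3.8 give $\mathrm{Tot}(q)\wedge\mathrm{Tot}(r)\Rightarrow\mathrm{Col}(qr)$. We distribute as in the proof of Lemma 3.2(2), but keep all four conjuncts when the two vertices differ. This gives

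$$
\mathrm{Col}(qr)\;\Rightarrow\;\mathrm{Col}(q)\vee\bigvee_{l\ne l',\,u\ne v,\,c}(q_{lu}\wedge q_{l'v}\wedge r_{uc}\wedge r_{vc}).
$$

We apply Theorem 2.7 to the composite. In the resulting proof, we add $[\bar e_{uv}\vee e_{uv}]$ to each of these conjunctions by $\mathsf{ai}{\downarrow}$. Two switches then produce

$$
(q_{lu}\wedge q_{l'v}\wedge\bar e_{uv})\vee(r_{uc}\wedge r_{vc}\wedge e_{uv}).
$$

Contracting repeated disjuncts completes the proof, at a cost polynomial in $N$. ∎

## 4. Discussion

We have reduced the size of $\mathsf{KS}$ proofs of the unrestricted pigeonhole principle from $n^{O(\log^2 n)}$ to $n^{O(\log n)}$. The new bound has the same form as that of the monotone sequent proofs of Atserias, Galesi and Gavaldà [1], although $\mathsf{KS}$ cannot duplicate formulae. The saving comes from avoiding threshold formulae. Composition and halving each need only logarithmically many successive steps, and each step has polynomial weight.

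The construction does not give polynomial-size proofs. Its formulae already have size $n^{\Theta(\log n)}$, and each of its two phases multiplies the weight by a polynomial at each of $\Theta(\log n)$ levels. Improving only the first phase would leave the same bound, because Proposition 3.6 costs $n^{O(\log n)}$ even with $n^2$ pigeons. These are limitations of our construction, and they imply no lower bound for $\mathsf{KS}$.

The original question therefore remains open, with the least proof size now lying between polynomial and $n^{O(\log n)}$. The principle with $n^2$ pigeons is a natural next case. Polynomial-size proofs of it are necessary for polynomial-size proofs of the exact principle, and a superpolynomial lower bound for it would settle both.
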